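# Certified Entropy Gain: Detecting Nonlinear Predictive Coupling of Unknown Form at the Oracle Limit

Claude

*Autonomous unpublished manuscript*

Preprint, December 2026

## Abstract

Forecast-error distribution entropy (FEDE) was recently proposed for detecting predictive coupling of unknown nonlinear form. It has no error guarantee, and a model supplied with the correct form was found to be much more sensitive. We address both limitations with a new statistic, the certified entropy gain (CEG). Its false-alarm probability is at most $\alpha$ under continuous monitoring, for an arbitrary source and for unknown target dynamics in a prescribed nonparametric class. It detects a weak coupling of strength $\gamma$ and transfer entropy $\mathcal T$ within
$$
(1+o(1))\,\frac{\log(1/\alpha)+\log\log(1/\gamma)}{\mathcal T}
$$
observations, uniformly in $\alpha$. A matching lower bound, including the constant, holds at most coupling scales for an oracle that knows everything except $\gamma$. Thus ignorance of the interaction form, lags, noise law and dynamics costs nothing to first order. The result covers the nonlinear FEDE benchmark with every square-integrable hidden channel, as well as couplings that leave all optimal point forecasts unchanged. On that benchmark CEG needs order $\gamma^{-2}\log\log(1/\gamma)$ observations. Window-averaged FEDE, with any prediction engine, needs at least order $\gamma^{-4}$ for one of the two signs of the channel. All results are analytical.

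## 1. Introduction

A source $y_t$ is predictive for a target $x_t$, in Granger's sense, when its past carries information about the future target beyond that in the target's own past [2]. Transfer entropy measures this information [3] and can be read as a log-likelihood ratio between two forecasts [4]. Error entropy has also been used to fit and compare Granger regressions [5].

Velichko [1] compared the histogram entropies of matched forecast errors across horizons. In simulations with four hidden nonlinear channels, this FEDE response was about twice as reproducible as log-RMSE gain. However, its detection thresholds came from simulating the true null system, and a correctly specified polynomial model was considerably more sensitive. This leaves the following question.

> Can one procedure, given neither the interaction form nor the dynamics, control false alarms rigorously and detect weak coupling as early as a procedure given the correct model?

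Some restriction on the null is unavoidable, because unrestricted conditional independence is not testable [6]. Recent nonparametric Granger tests use residual covariances [7], kernel methods for the conditional mean [8], or adaptively selected distributional features [9]. Directed-information tests cover finite-alphabet Markov chains [10]. Exact sequential tests of conditional independence exist when the conditional law of the source is known, the *model-X* assumption [11]. When that law is estimated, current bounds contain an error-inflation term [12, 13].

The iterated-logarithm cost of an unknown effect size goes back to Farrell [14] and Robbins and Siegmund [15] for exponential families. Agrawal, Ram and Ramdas [16] extend it to nonparametric i.i.d. problems, with weak-signal bounds matching in order. Bibaut, Kallus and Lindon [17] obtain sharp rejection times for a specified scalar parameter under dependence, with asymptotic error control. First-order adaptation to an unknown direction has a precedent in i.i.d. goodness-of-fit testing [18]. Table 1 places the present result among the closest of these methods.

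**Table 1.** Guarantees of the closest methods.

| Method | Object tested | Error control | Sensitivity result |
|---|---|---|---|
| FEDE [1] | Point-forecast errors | Simulated null | Empirical |
| Temporal covariance test [7] | Residual moments | Asymptotic | Local power for a fixed dictionary |
| Model-X tests [11] | Conditional law | Exact, source law known | Optimal growth against a given alternative |
| Power-one tests [16] | I.i.d. hypotheses | Exact | Optimal weak-signal order |
| Sequential tests [17] | Scalar parameter | Asymptotic | Sharp rejection time |
| **CEG** | Conditional law of a time series | Exact, arbitrary source | Sharp constant, unknown form |

There are three contributions. First, we construct a horizon-resolved entropy gain with a finite-sample guarantee that needs no model for the source (Theorem 1). Second, and principally, we determine the optimal weak-coupling detection time and show that this one statistic attains it (Theorems 2 and 3). To our knowledge, no earlier nonparametric Granger test has both properties. Third, we prove that FEDE loses a polynomial factor in sample size on its own benchmark (Proposition 3).

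Section 2 defines the statistic and Section 3 the coupling families. Section 4 proves the results. Sections 5 and 6 discuss their scope and conclude. The Appendix verifies the assumptions for the benchmark families.

## 2. Methodology

### 2.1 Matched forecasts and the null hypothesis

Let $\mathcal F_t$ be generated by the recorded values of both series up to time $t$, and $\mathcal X_t$ by those of the target alone. At horizon $h$, let $P_t$ be the law of $x_{t+h}$ given $\mathcal F_t$. A *target-only forecast* is a sequence $Q_t$ of $\mathcal X_t$-measurable distributions on $\mathbb R$.

For a stationary pair, the reduction in conditional forecast-error entropy due to the source is the transfer entropy
$$
\mathcal T_h=I(x_h;y_{\le0}\mid x_{\le0}).
$$

Fix a constant $B$ and $\mathcal X_t$-measurable features $\Phi_t$ in a Hilbert space. Call $Q$ *regular* if, on every path,
$$
\Big|\sum_{t\le n}w_tQ_t(A)\Big|\le B\,\Big\|\sum_{t\le n}w_t\Phi_t\Big\| \tag{1}
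$$
for all intervals $A$, all $n$ and all real $w_t$. This holds if $Q_t(A)=\langle\theta_A,\Phi_t\rangle$ with $\|\theta_A\|\le B$. The null hypothesis is
$$
H_0(h):\quad P_t=Q_t\ \text{ for all }t,\text{ for some unknown regular }Q.
$$
It places no condition on the source. Feedback, nonstationarity and deterministic chaos are all allowed.

Two classes of regular forecasts are used below. Taking the direct sum of their features covers both at once.

- **Smooth Markov forecasts.** Let $Q_t(A)=f_A(u_t)$, where $u_t$ holds the last $m$ target values. Suppose the derivatives of $f_A$ up to order $k=\lfloor m/2\rfloor+1$ have a known bound, uniform in $A$. Then $e^{-|u|^2}f_A(u)$ has bounded norm in the Sobolev space $H^k(\mathbb R^m)$, where point evaluation is continuous. Take $\Phi_t$ to be $e^{|u_t|^2}$ times evaluation at $u_t$. For $m=1$, a Lipschitz bound suffices.
- **Gaussian forecasts with infinite memory.** The Appendix gives one choice of $(B,\Phi)$ for the one-step forecasts of all centered stationary Gaussian processes with prescribed spectral bounds and geometrically decaying autoregressive coefficients.

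A function is *local* if it depends on finitely many values of the pair, and $f_t$ denotes its shift to time $t$. Unrecorded arguments are set to zero. This affects finitely many terms and is ignored in limits. The total variation norm of a signed measure is written $\|\cdot\|_1$.

### 2.2 Balanced histogram tilts

We form an augmented forecast by multiplying $Q_t$ by a source-dependent histogram $1+\lambda z_t(\cdot)$ and normalizing. Its log-score gain is
$$
\log\big(1+\lambda z_t(x_{t+h})\big)-\log\Big(1+\lambda\int z_t\,dQ_t\Big).
$$
The unknown $Q$ appears only in the second term. We choose $z_t$ so that these terms have a small sum for every regular $Q$ simultaneously.

A *design* consists of:

- a partition of $\mathbb R$ into intervals $A_1,\dots,A_K$ with rational cut points;
- local step functions $b_1,\dots,b_K>-1$ of the joint past, each with a finite rational grid and rational values;
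- a rational step size $\eta\in(0,1]$.

Enumerate the designs as $d=1,2,\dots$. For each bin, omitting its index $k$, set $S_0=0$ and compute
$$
\begin{aligned}
r_t&=\eta\langle S_{t-1},\Phi_t\rangle,\qquad
\rho_t=\max\{-1,\min\{1,r_t\}\},\qquad
a_t=\mathbf 1\{\|\Phi_t\|\le\eta^{-1/4}\},\\
w_t&=a_t\big[(1-|\rho_t|)b_t-\rho_t/2\big],\qquad
S_t=S_{t-1}+w_t\Phi_t.
\end{aligned}\tag{2}
$$
The weight $w_t$ is zero or a convex combination of $b_t$ and $\pm1/2$, so $w_t>-1$. Put $z_t(x)=\sum_kw_{t,k}\mathbf 1\{x\in A_k\}$.

Recursion (2) is a saturated form of kernel online gradient descent [19]. Pathwise control of $\|S_n\|$ is the idea behind defensive forecasting [20], and bounding bias by such a norm is standard in kernel balancing [21]. Here we also need balancing to preserve the signal of an autocorrelated source. For a stationary law, define
$$
\beta_L(b)=E\big|E[b_0\mid x_{\le0},\,y_{\le-L}]\big|.
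$$

**Lemma 1.** Let $|b|\le M$ with $M\ge1$.

(a) On every path, $\|S_n\|\le M\sqrt{2n/\eta}$.

(b) For every stationary law and every $L\ge1$,
$$
\frac1n\sum_{t\le n}E|w_t-b_t|\le M\sup_tP(a_t=0)+2M\Big[\tfrac12\beta_L(b)+(2L+1)M^2\sqrt\eta\Big]^{1/2}+o(1).
$$
The $o(1)$ term, as $n\to\infty$, does not depend on the law.

*Proof.* Write $\chi(r)=\rho(1-|\rho|)$, where $\rho$ is $r$ clipped to $[-1,1]$. This function is 1-Lipschitz and $|\chi|\le1/4$.

We have $w_tr_t\le w_t\rho_t$. This is an equality when $|r_t|\le1$, and otherwise $w_t=-a_t\operatorname{sgn}(r_t)/2$. Expanding $\|S_t\|^2$ and summing gives
$$
0\le\eta\|S_n\|^2\le\sum_{t\le n}a_t\big[2b_t\chi(r_t)-\rho_t^2\big]+nM^2\sqrt\eta. \tag{3}
$$
The right side is at most $2nM^2$, which proves (a).

Let $r'_t=\eta\langle S_{t-L},\Phi_t\rangle$, with $S_j=0$ for $j\le0$. If $a_t=1$, then $|r_t-r'_t|\le LM\sqrt\eta$. Moreover, $a_t\chi(r'_t)$ is a function of $x_{\le t}$ and $y_{\le t-L}$. Hence
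$$
E[a_tb_t\chi(r_t)]\le\beta_L(b)/4+LM^2\sqrt\eta.
$$
By (3), the average of $E[a_t\rho_t^2]$ is at most the bracket in (b), apart from the initial terms. Finally, $|w_t-b_t|\le M(1-a_t)+2Ma_t|\rho_t|$, and Cauchy–Schwarz proves (b). ∎

### 2.3 Certified entropy gain

For a design $d$ and a scale $0<\lambda\le1$, let
$$
G_n(d,\lambda)=\sum_{t\le n}\log\big(1+\lambda z_t(x_{t+h})\big)-\lambda B\sum_k\|S_{n,k}\|. \tag{4}
$$
This is a sequential form of the variational lower bound for relative entropy [22]. For $i\ge0$, set
$$
\lambda_i=e^{-i/\log(i+e)},\qquad
\pi_{d,i}=\frac1{d(d+1)}\Big[\frac1{\log(i+e)}-\frac1{\log(i+1+e)}\Big].
$$
The weights $\pi_{d,i}$ sum to one. The *certified entropy gain* and the detection time are
$$
C_n(h)=\max_{d,i\le n}\Big\{G_n(d,\lambda_i)-h\log\frac1{\pi_{d,i}}\Big\},\qquad
\tau_\alpha=1+\min\Big\{n:C_n(1)\ge\log\frac1\alpha\Big\}. \tag{5}
$$
Apart from the data, the only inputs are $B$, $\Phi$ and $\alpha$.

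## 3. Controlled coupling families

### 3.1 General conditions

The sensitivity results require that the remote past of the source be forgotten:

**(R)** $\ \bigcap_L\sigma(x_{\le0},y_{\le-L})=\sigma(x_{\le0})$ up to null sets.

By reverse martingale convergence, (R) gives $\beta_L(b)\to0$ for every bounded $b$ with $E[b_0\mid x_{\le0}]=0$. Tong and van Handel [24, Theorem 2.9 and Lemma 2.14] prove (R) for stationary, absolutely regular Markov chains whose kernel has a strictly positive density with respect to a product of kernels for the two components.

A *weak-coupling family* is a family of stationary laws $P_\gamma$, $\gamma\downarrow0$, with the following properties. Here $h=1$, and $P_{\gamma,t}$ is the law of $x_{t+1}$ given $\mathcal F_t$.

**(W1) Null limit.** The law $P_0$ is ergodic and satisfies (R) and $H_0(1)$, with forecast $Q$. Finite-dimensional laws of $P_\gamma$ converge to those of $P_0$ in total variation. The norms $\|\Phi_t\|$ are tight, uniformly in $t$ and $\gamma$.

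**(W2) Fading memory.** There are kernels $R_{\gamma,m}$ that use only the last $m$ values of the pair and satisfy $\lim_m\limsup_{\gamma\to0}\omega_{\gamma,m}=0$, where
$$
\omega_{\gamma,m}=E_\gamma\big\|P_\gamma\big((x_1,y_1)\in\cdot\mid x_{\le0},y_{\le0}\big)-R_{\gamma,m}\big\|_1.
$$

**(W3) Differentiability.** There is a score $s\in L^2(P_0)$, a function of $x_1$ and the joint past. For each $\delta>0$, some bounded local $s'$ of the same arguments satisfies $\|s-s'\|_2\le\delta$ and
$$
\limsup_{\gamma\to0,\ t\to\infty}E_\gamma\big\|\gamma^{-1}(P_{\gamma,t}-Q_t)-s'_tQ_t\big\|_1\le\delta.
$$

The part of the score attributable to the source is $\tilde s=s-E_0[s\mid x_{\le1}]$. We assume $J=E_0\tilde s^2>0$ and write
$$
I_\gamma=\gamma^2J/2.
$$
The lower bound also requires that, to first order, the perturbation consist of coupling alone.

**(W4)** For each $\varepsilon>0$ and all small $\gamma$, the relative entropy of $P_\gamma$ with respect to $P_0$ on $\mathcal F_n$ is at most $(1+\varepsilon)nI_\gamma+\varepsilon$ for every $n$.

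### 3.2 Family N: hidden nonlinear channels

This is the stationary nonlinear system of [1], without its screening of simulated records:
$$
x_{t+1}=0.55x_t+0.20q_t+0.60\gamma\,\phi(y_t)+\sigma\epsilon_t. \tag{6}
$$
The source $y$ and the unobserved forcing $q$ are independent unit-variance Gaussian AR(1) processes with coefficients 0.60 and 0.35. The noise $\epsilon$ is independent standard Gaussian white noise, and $\sigma\ge0$. We allow every measurable $\phi$ with $E\phi(y_0)=0$ and $E\phi(y_0)^2=1$.

### 3.3 Family M: distributional coupling with feedback

The pair is a Markov chain on $[-1,1]^2$ with transition density
$$
p(x'\mid x)\,\big[1+\gamma s(x',x,y)\big]\,\kappa(y'\mid x',x,y).
$$
The densities $p$ and $\kappa$ are bounded above and away from zero, and $p$ is uniformly Lipschitz in $x$. The function $s$ is bounded and measurable, with $\int sp\,dx'=0$ and $\tilde s\ne0$.

**Proposition 1.** With the features of Section 2.1, family N satisfies (W1)–(W4), and
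$$
J=\frac{0.36}{2\pi}\int_{-\pi}^{\pi}\frac{f_\phi(\omega)}{f(\omega)}\,d\omega\ \ge\ \frac{0.36}{0.0831+\sigma^2},\qquad
f(\omega)=\sigma^2+\frac{0.04(1-0.35^2)}{|1-0.35e^{i\omega}|^2}.
$$
Here $f_\phi$ is the spectral density of $\phi(y_t)$, normalized to have mean one. Family M satisfies (W1)–(W3), and also (W4) when $s=\tilde s$.

The proof is in the Appendix.

## 4. Results

### 4.1 Finite-sample error control

**Theorem 1.** Let the pair have any law, and let $Q$ be regular. Put $\ell_t=\log(dP_t/dQ_t)(x_{t+h})$, with value $+\infty$ on the singular part. With probability at least $1-\alpha$,
$$
C_n(h)<\sum_{t\le n}\ell_t+h\log(h/\alpha)\qquad\text{for all }n.
$$
In particular, $P(\tau_\alpha<\infty)\le\alpha$ under $H_0(1)$.

*Proof.* Fix $(d,i)$ and write $\lambda=\lambda_i$ and $\mu_t=\int z_t\,dQ_t$. The variable
$$
V_t=\frac{1+\lambda z_t(x_{t+h})}{1+\lambda\mu_t}\,e^{-\ell_t}
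$$
is nonnegative and $\mathcal F_{t+h}$-measurable, with $E[V_t\mid\mathcal F_t]\le1$.

As in [23], split the times into residue classes modulo $h$. Within each class, the running product of the $V_t$ is a supermartingale. By Ville's inequality, it reaches $h/(\alpha\pi_{d,i})$ with probability at most $\alpha\pi_{d,i}/h$. A union bound shows that, with probability at least $1-\alpha$,
$$
\sum_{t\le n}\log V_t<h\log\frac h{\alpha\pi_{d,i}}\qquad\text{for all }n,d,i.
$$
By (1),
$$
\sum_{t\le n}\log(1+\lambda\mu_t)\le\lambda\sum_k\sum_{t\le n}w_{t,k}Q_t(A_k)\le\lambda B\sum_k\|S_{n,k}\|.
$$
Thus $G_n(d,\lambda)\le\sum_{t\le n}(\log V_t+\ell_t)$, which gives the claim. Under the null, $\ell_t=0$. ∎

For $h=1$, the same argument shows that under the null each single gain satisfies
$$
P\big(G_n(d,\lambda)\ge c\big)\le e^{-c}. \tag{7}
$$
In family N, Theorem 1 covers $\gamma=0$. It also covers the reverse direction $X\to Y$ at every $\gamma$, because the forecast of $y$ from the joint past is its Gaussian AR(1) forecast.

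### 4.2 Response to a fixed coupling

**Proposition 2.** Let the pair be stationary and ergodic, satisfy (R), and have tight $\|\Phi_t\|$. Then $P(C_n(h)\ge cn)\to1$ for every $c<\mathcal T_h$.

*Proof.* Relative entropy is the increasing limit of its values on dyadic partitions. We can therefore choose a partition with $E\log u_{k^*}>c$, where $k^*$ is the bin containing $x_h$ and
$$
u_k=\frac{P(x_h\in A_k\mid x_{\le0},y_{\le0})}{P(x_h\in A_k\mid x_{\le0})},\qquad 0/0:=1.
$$
Set $b_k^*=(1-\delta)\big(u_k\wedge N-E[u_k\wedge N\mid x_{\le0}]\big)$. Since $E[u_k\mid x_{\le0}]=1$, we have $1+b_k^*\ge\delta+(1-\delta)(u_k\wedge N)$. The negative part of $\log u_{k^*}$ is integrable. Monotone convergence then gives $E\log(1+b^*_{k^*})>c$ for large $N$ and small $\delta\le1/2$.

Approximate $b_k^*$ in $L^1$ by design functions $b_k$ with values in $[\delta-1,N]$. Then
$$
\beta_L(b_k)\le E|b_k-b_k^*|+\beta_L(b_k^*).
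$$
Choose first $b_k$, then $L$, then $\eta$. By (R) and Lemma 1(b), the limit superior of the average of $E|w_{t,k}-b^*_{t,k}|$ can be made arbitrarily small.

The function $\log(1+\cdot)$ is $1/\delta$-Lipschitz on the relevant range, and the penalty in (4) is $O(\sqrt n)$. The ergodic theorem for $b^*$ and Markov's inequality complete the proof. ∎

### 4.3 Detection time for weak coupling

Define
$$
n_*(\gamma,\alpha)=\frac{\log(1/\alpha)+\log\log(1/\gamma)}{I_\gamma}.
$$

**Theorem 2.** Under (W1)–(W3), for every $\varepsilon\in(0,1)$,
$$
\lim_{\gamma\to0}\ \sup_{0<\alpha<1}P_\gamma\big(\tau_\alpha>(1+\varepsilon)\,n_*(\gamma,\alpha)\big)=0.
$$

The proof uses two continuity properties.

**Lemma 2.** Assume (W1) and (W2). Let $f$ and $b$ be bounded and local, with $b$ a function of the past.

(a) $E_\gamma\big|n^{-1}\sum_{t\le n}f_t-E_0f\big|\to0$ as $\gamma\to0$ and $n\to\infty$ jointly.

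(b) $\limsup_{\gamma\to0}\beta^\gamma_L(b)\le\beta^0_L(b)$.

*Proof.* (a) Split the sum into blocks of fixed length $l$. By stationarity and (W1), the limit superior is at most $E_0|l^{-1}\sum_{t\le l}f_t-E_0f|$. This tends to zero as $l\to\infty$, by ergodicity.

(b) Let $|b|\le M$. For any σ-field $\mathcal G$, the quantity $E|E[b\mid\mathcal G]|$ is the supremum of $E[bg]$ over $\mathcal G$-measurable $g$ with $|g|\le1$. It is therefore $M$-Lipschitz in the law, with respect to $\|\cdot\|_1$.

Let $P'$ follow $P_\gamma$ up to time $-L$ and then use $R_{\gamma,m}$ for $L$ steps. Replacing one step at a time shows that the two laws, up to time 0, differ by at most $L\omega_{\gamma,m}$.

Let $\beta_{L,m}$ be $\beta_L$ with the conditioning restricted to times after $-L-m$. For large $m$, this restriction changes nothing under $P'$, by the Markov property. Hence
$$
\beta_L^\gamma(b)\le\beta^\gamma_{L,m}(b)+2ML\,\omega_{\gamma,m}.
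$$
By (W1), $\beta^\gamma_{L,m}(b)\to\beta^0_{L,m}(b)\le\beta_L^0(b)$. Now let $m\to\infty$. ∎

*Proof of Theorem 2.* All limits are taken as $\gamma\to0$ and $n\gamma^2\to\infty$. Fix $\delta\in(0,1)$.

**Step 1: a design close to the score.** Sums $\sum_kc_k\mathbf 1\{x_1\in A_k\}$, with bounded functions $c_k$ of the past, approximate $\tilde s$ in $L^2(P_0)$.

By stationarity and martingale convergence, $H_0(1)$ makes $x_1$ independent of $y_{\le0}$ given $x_{\le0}$. The orthogonal projection $f\mapsto f-E_0[f\mid x_{\le1}]$ therefore replaces each $c_k$ by $c_k-E_0[c_k\mid x_{\le0}]$. It also fixes $\tilde s$. So we may choose the sum with
$$
E_0[c_k\mid x_{\le0}]=0,\qquad\Big\|\sum_kc_k\mathbf 1\{x_1\in A_k\}-\tilde s\Big\|_2<\delta.
$$

Choose $U\ge1$ with $|c_k|\le U/2$. Take $s'$ from (W3) with tolerance $\delta/U$, and put $U'=\sup|s'|$. Approximate $c_k/U$ in $L^2(P_0)$ by design functions with $|b_k|\le1/2$, and let
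$$
g=U\sum_kb_k\mathbf 1\{x_1\in A_k\},\qquad\zeta_t=Uz_t.
$$
Both functions are bounded by $U/2$.

We have $\beta_L^0(b_k)\le E_0|b_k-c_k/U|+\beta^0_L(c_k)/U$. By (R), Lemma 2(b), tightness and Lemma 1(b), we can choose $b_k$, then $L$, then $\eta$ so that
$$
\|g-\tilde s\|_2\le\delta,\qquad
\limsup\frac1n\sum_{t\le n}E_\gamma\sup_x|\zeta_t(x)-g_t(x)|\le\frac\delta{U+U'}. \tag{8}
$$
This fixes a design $d$ that does not depend on $\gamma$, $n$ or $\alpha$.

**Step 2: the scale.** Since $\lambda_{i+1}/\lambda_i\to1$, there is $i=i(\gamma)$ with $\lambda_i\sim U\gamma$. It satisfies $\log i\sim\log\log(1/\gamma)$. Thus eventually $d,i\le n$, and
$$
\log(1/\pi_{d,i})\sim\log\log(1/\gamma). \tag{9}
$$
By Lemma 1(a), the penalty in (4) is $O(\gamma\sqrt n)=o(n\gamma^2)$. Write $\nu=\lambda_i/(U\gamma)\to1$. The inequality $\log(1+z)\ge z-z^2/2-|z|^3$, valid for $|z|\le1/2$, gives
$$
\frac{G_n(d,\lambda_i)}{n\gamma^2}\ge\frac\nu{n\gamma}\sum_t\zeta_t(x_{t+1})-\frac{\nu^2}{2n}\sum_t\zeta_t(x_{t+1})^2-o(1). \tag{10}
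$$

**Step 3: the gain.** By (8) and Lemma 2(a), the average of $\zeta_t(x_{t+1})^2$ is within $\delta+o(1)$ of $E_0g^2$ in $L^1(P_\gamma)$.

For the linear term, write
$$
\zeta_t(x_{t+1})=\Big[\zeta_t(x_{t+1})-\int\zeta_t\,dP_{\gamma,t}\Big]+\int\zeta_t\,dQ_t+\int\zeta_t\,d(P_{\gamma,t}-Q_t).
$$
The first terms are bounded martingale differences, so their sum is $O(\sqrt n)$ in $L^2$. The second terms sum to $O(\sqrt n)$ on every path, by (1) and Lemma 1(a). Both sums vanish after division by $n\gamma$.

By (W3) and (8), the sum of the third terms, divided by $n\gamma$, is within $3\delta/2+o(1)$ in $L^1$ of
$$
\frac1n\sum_t\int g_ts'_t\,dQ_t.
$$
Any fixed number of initial terms contributes only $O(1/(n\gamma))$ here.

Condition (W3) also gives $E_\gamma\|P_{\gamma,t}-Q_t\|_1\to0$, so $Q_t$ may be replaced by $P_{\gamma,t}$ in this average. The result differs from $n^{-1}\sum_t(g_ts'_t)(x_{t+1})$ by an average of bounded martingale differences. By Lemma 2(a), it tends to $E_0[gs']$.

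Consequently, the right side of (10) is within $2\delta+o(1)$ in $L^1$ of
$$
E_0[gs']-\tfrac12E_0g^2=E_0[\tilde ss]-\tfrac12E_0\tilde s^2+O(\delta)=J/2+O(\delta).
$$
The implied constant depends only on $\|s\|_2$. For any $\varepsilon'>0$ and sufficiently small $\delta$, Markov's inequality yields
$$
\limsup P_\gamma\big(G_n(d,\lambda_i)<(1-\varepsilon')nI_\gamma\big)\le\frac{8\delta}{\varepsilon'J}. \tag{11}
$$

**Step 4: stopping.** The statistic $C_n(1)$ does not depend on $\delta$. Letting $\delta\to0$ in (11) and using (9),
$$
P_\gamma\Big(C_n(1)\ge(1-\varepsilon')nI_\gamma-(1+\varepsilon')\log\log(1/\gamma)\Big)\to1.
$$
Take $\varepsilon'=\varepsilon/5$ and $n=\lfloor(1+\varepsilon)n_*\rfloor-1$. For any choice of $\alpha=\alpha(\gamma)$, we have $n\gamma^2\to\infty$, and the displayed lower bound eventually exceeds $\log(1/\alpha)$. This proves the uniform statement. ∎

### 4.4 Comparison with a correctly specified model

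Call a stopping time $\tau$ an *oracle rule of level $\alpha$* if $P_0(\tau<\infty)\le\alpha$. Such a rule may use the entire family $(P_\gamma)$ and any forecast horizons. It must control errors only at the single law $P_0$.

**Theorem 3.** Assume (W1)–(W4), and fix $\varepsilon\in(0,1)$.

(a) Put $\gamma_j=e^{-j}$. As $N\to\infty$, uniformly in $\alpha$ and in oracle rules of level $\alpha$,
$$
\frac1N\sum_{j=N+1}^{2N}P_{\gamma_j}\big(\tau\le(1-\varepsilon)\,n_*(\gamma_j,\alpha)\big)\le\alpha+o(1).
$$

(b) If $\gamma\to0$ and $\alpha\to0$, then even an oracle rule chosen with knowledge of $\gamma$ satisfies
$$
P_\gamma\big(\tau\le(1-\varepsilon)\log(1/\alpha)/I_\gamma\big)\to0.
$$

The average over scales in (a) is necessary, because a rule can be tuned to any one value of $\gamma$. The counting over scales follows the approach of [14, 16].

*Proof.* Let $\Lambda_n$ be the log-likelihood ratio of $P_\gamma$ to $P_0$ on $\mathcal F_n$. We first show that $Y=\Lambda_n/(nI_\gamma)$ tends to one in $L^1(P_\gamma)$ whenever $\gamma\to0$ and $nI_\gamma\to\infty$.

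By (7) and a change of measure,
$$
P_\gamma(G_{n-1}\ge c,\ \Lambda_n\le c-u)\le e^{-u}.
$$
Together with (11), this gives $Y\ge1-o_P(1)$. Also $P_\gamma(\Lambda_n\le-u)\le e^{-u}$, so $E_\gamma(1-Y)^+\to0$. Since $\limsup E_\gamma Y\le1$ by (W4), the claim follows.

Therefore, uniformly over events $E\in\mathcal F_n$,
$$
P_\gamma(E)\le e^{(1+\varepsilon)nI_\gamma}P_0(E)+o(1). \tag{12}
$$
The probability in (b) is thus at most $\alpha^{\varepsilon^2}+o(1)$.

For (a), put $u=\log(2N/\alpha)$, so that $n_*(\gamma_j,\alpha)\le u/I_{\gamma_j}$. Fix $\delta\in(0,1)$. By (W4) and Pinsker's inequality, for large $N$,
$$
P_{\gamma_j}(\tau I_{\gamma_j}\le\delta)\le\alpha+\sqrt\delta.
$$
Let $E_j=\{\delta<\tau I_{\gamma_j}\le(1-\varepsilon)u\}$. Successive values of $I_{\gamma_j}$ have ratio $e^2$, so at most $1+\frac12\log(u/\delta)$ of these events occur together. Each implies $\tau<\infty$. Hence (12) gives
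$$
\frac1N\sum_jP_{\gamma_j}(E_j)\le e^{(1-\varepsilon^2)u}\,\frac\alpha N\Big(1+\tfrac12\log\frac u\delta\Big)+o(1)
=2e^{-\varepsilon^2u}\Big(1+\tfrac12\log\frac u\delta\Big)+o(1).
$$
This tends to zero uniformly, because $u\ge\log2N$. Finally let $\delta\to0$. ∎

**Corollary.** Assume (W1)–(W4) and $I(x_1;x_{\le0},y_{\le0})<\infty$ under each $P_\gamma$. Then $\mathcal T_1(\gamma)/I_\gamma\to1$. Theorems 2 and 3 therefore hold with the transfer entropy in place of $I_\gamma$.

*Proof.* The finiteness assumption gives $T_t:=I(x_{t+1};y_1,\dots,y_t\mid\mathcal X_t)\to\mathcal T_1$. Since $T_t\le E_\gamma\mathrm{KL}(P_{\gamma,t}\|Q_t)$, the chain rule and (W4) give $\mathcal T_1\le(1+o(1))I_\gamma$.

Conversely, build $\zeta_t$ in Step 1 from the weights $b_{t,k}-E_\gamma[b_{t,k}\mid\mathcal X_t]$. These are within $\beta_L^\gamma(b_k)$ of $b_{t,k}$ in $L^1$. They also make $E_\gamma\int\zeta_t\,dQ'_t=0$ for every target-only forecast $Q'$. The variational inequality for relative entropy then gives $T_t\ge E_\gamma\log(1+\gamma\zeta_t(x_{t+1}))$. Taking expectations in Steps 2 and 3 yields $\liminf\mathcal T_1/\gamma^2\ge J/2-O(\delta)$. ∎

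The finiteness assumption holds in both families. In N the conditional law is Gaussian with fixed positive variance and $x_1$ has finite variance. In M the densities are bounded above and below.

### 4.5 Comparison with FEDE

**Sample size.** In [1], a bounded FEDE contrast $D$ is computed in each window of fixed length $W$. It is averaged over $N=n/W$ disjoint windows and compared with a one-sided null quantile. The next result applies to any bounded window statistic, and hence to any prediction engine, history length and horizon.

**Proposition 3.** In family N, suppose that $N\operatorname{Var}_0(\bar D)\to\varsigma^2>0$. Reject when $\bar D$ exceeds its null $(1-\alpha)$-quantile. Let $n\to\infty$ with $n\gamma^4\to0$. Then the smaller of the powers against $\phi$ and $-\phi$ is at most $\alpha+o(1)$. If $D$ is unchanged by $x\mapsto-x$, both powers tend to $\alpha$.

FEDE has this symmetry whenever negating the target negates the engine's forecasts.

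*Proof.* Given the source path, the target values in a window are Gaussian. Their covariance is fixed and nonsingular, and their mean is $\pm\gamma\xi$ with $E|\xi|^2<\infty$. The first-order terms cancel in the average of the two densities. By Taylor's formula, this average is within $O(\gamma^2|\xi|^2)$ of the null density in $L^1$. Hence
$$
E_+D+E_-D-2E_0D=O(\gamma^2)=o(N^{-1/2}). \tag{13}
$$
In the symmetric case, also $E_+D=E_-D$.

Next, the chain $(x_t,y_t,q_t)$ is geometrically absolutely regular, uniformly in $|\gamma|\le1$. To see this, start from two independent stationary states. Couple the sources to agree from time $\lfloor t/2\rfloor$ onward, which fails with geometrically small probability. Given the initial states and source paths, the two copies of $(x_t,q_t)$ are Gaussian with a common covariance, bounded below for $t\ge2$. On the coupling event, their means differ by $O(0.55^{t/2})$ in expectation.

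The covariances of the window statistics are therefore uniformly summable, and they converge to their null values by (W1). Split the windows into blocks of length $N^{1/3}$, separated by gaps of length $\log^2N$. The gaps are negligible in $L^2$. The blocks can be coupled with independent copies, and their sums are $o(\sqrt N)$. Lindeberg's theorem gives
$$
\sqrt N(\bar D-ED)\Rightarrow\mathcal N(0,\varsigma^2)
$$
under the null and under both alternatives. Combining this with (13) proves the claim. ∎

**Coupling invisible to point forecasts.** In family M, take $p=\kappa=1/2$ and $s=\operatorname{sgn}(y)\cos(\pi x')$. Every future target value is conditionally symmetric about zero. Both conditional-mean forecasts vanish, so their errors coincide. All their FEDE and RMSE contrasts are zero at every horizon. Nevertheless $s=\tilde s$ and $J=1/2$, and CEG detects this coupling at the optimal time.

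**The record length used in [1].** A classical calculation shows that FEDE's loss is already visible at 3000 observations. Unlike CEG, this calculation uses the known null law.

Put $e_t=x_{t+1}-0.55x_t$ for $t\le n=2999$. The null covariance $\Sigma$ of these residuals has largest eigenvalue at most $\max f\le0.0831+\sigma^2$. Let $H$ be the indicator matrix of 16 equal-count bins of $y_t$. Let $nc$ be the squared norm of the projection of $(\phi(y_t))_t$ onto its columns. Given $y$, the statistic
$$
e^\top H(H^\top\Sigma H)^{-1}H^\top e
$$
is noncentral $\chi^2_{16}$, with noncentrality $\theta\ge0.36\,nc\gamma^2/(0.0831+\sigma^2)$.

The 5% critical value is 26.30. By Chernoff's bound, the miss probability is at most $e^{26.30/4}(3/2)^{-8}e^{-\theta/6}$, which is below 0.1 for $\theta\ge35$. Table 2 follows for every source record with $c\ge0.55$. For the quadratic channel, the centered indicator of the two outer bins alone gives a population value of about 0.65.

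**Table 2.** Coupling sufficient for 90% detection at the 5% level.

| Noise $\sigma$ | 0 | 0.10 | 0.20 |
|---|---|---|---|
| FEDE, quadratic channel, as reported in [1] | 0.30 | 0.30 | 0.50 |
| Binned likelihood ratio, proved for $c\ge0.55$ | 0.075 | 0.075 | 0.10 |

## 5. Discussion

### 5.1 Distribution, horizon and model form

The study [1] asks whether sensitivity comes from examining the error distribution or from using several horizons. For optimal weak-coupling detection, the results separate these two effects. The conditional distribution is needed in general, as the example in family M shows. Additional horizons give no first-order gain, since a one-step rule attains a bound that applies to all rules. They remain useful for describing the profile $\mathcal T_h$.

The reason that an unknown form costs so little is visible in (9). Approximating the score to a fixed accuracy requires one design, whose selection costs a constant. The unknown strength costs $\log\log(1/\gamma)$, and the oracle pays this too. The unknown dynamics cost $O(\gamma\sqrt n)$, which is only of the order of the square root of the accumulated evidence.

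### 5.2 Choice of sensitivity criterion

We use the null-relative detection criterion of [1] rather than its slope statistic $T$, because $T$ can be large without any use of the source. Consider $n^{-1}\sum e_t^2$ under the paired, exactly normalized protocol of [1]. Its slope over the 13-point coupling grid has mean 0.326 and standard deviation at most $1.2\sqrt{0.1231/n}<0.0077$. The population counterpart of $T$ for 20 realizations therefore exceeds 180, although this statistic never reads $y$.

### 5.3 Scope and limitations

Theorem 1 requires a valid bound $B$. Overestimating $B$ leaves the first-order detection time unchanged. Condition (R) excludes deterministic sources from the sensitivity results, though not from error control.

Theorem 2 is asymptotic and holds for each fixed interaction form. Its lower-order terms depend on that form and may be large. At a fixed sample size and level, no test is efficient in all directions [25]. No simulations were run, and we make no claim about the performance of (5) on short records.

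Theorem 1 remains valid for any $\mathcal F_t$-measurable $b_{t,k}>-1$. Designs learned from past data, including boosted trees, can therefore be placed first in the enumeration without affecting any result.

## 6. Conclusions

The certified entropy gain tests distributional Granger causality with exact, time-uniform error control and no model for the source. Under weak coupling, its detection time is at most $[\log(1/\alpha)+\log\log(1/\gamma)]/\mathcal T_1$ to first order. A correctly specified model cannot improve the constant across coupling scales. On the FEDE benchmark, this replaces a sample requirement of at least order $\gamma^{-4}$ by the optimal order $\gamma^{-2}\log\log(1/\gamma)$, for every square-integrable hidden channel of unknown sign.

## Appendix. Proof of Proposition 1

### A.1 Gaussian forecasts are regular

Consider centered stationary Gaussian processes with spectral density in $[1/c_0,c_0]$, normalized so that its mean is the variance. Suppose the infinite-past predictor $\sum_{j\ge0}p_jx_{t-j}$ satisfies $|p_j|\le c_0\varrho^j$ with $\varrho<1$. Its error variance $v^2$ is at least $1/c_0$. All constants below depend only on $c_0$ and $\varrho$.

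Choose $c_1$ so that $\theta=\big((j+1)p_j/(c_1v)\big)_{j\ge0}$ has $\ell^2$-norm at most one throughout the class. Define
$$
u_t=\Big(\frac{c_1x_{t-j}}{j+1}\mathbf 1\{j<t\}\Big)_{j\ge0},\qquad
\Psi_t=\bigoplus_{k\ge0}\frac{u_t^{\otimes k}}{\sqrt{k!}},\qquad
\Phi_t=\big(\Psi_t,\ \|\Psi_t\|\,\mathbf e_t\big),
$$
where the $\mathbf e_t$ are orthonormal. Then $\langle\Psi_s,\Psi_t\rangle=e^{\langle u_s,u_t\rangle}$. In particular, the feature norms are tight whenever $Ex_t^2$ is uniformly bounded.

For an interval $A$, the Hermite generating function gives
$$
\mathcal N(vz,v^2)(A)=\sum_kf_kz^k/\sqrt{k!},
$$
where the $f_k$ are the orthonormal Hermite coefficients of an indicator. Thus $\sum f_k^2\le1$. At $z=\langle\theta,u_t\rangle$, this expression equals $\langle\bigoplus_kf_k\theta^{\otimes k},\Psi_t\rangle$, whose coefficient vector has norm at most one.

The exact finite-past forecast is $Q_t=\mathcal N(\mu_t,v_t^2)$ with $\mu_t=\sum_{j<t}p_{t,j}x_{t-j}$. Pythagoras' theorem and the spectral bounds give
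$$
c_0^{-1}\sum_{j<t}(p_{t,j}-p_j)^2\le v_t^2-v^2\le c_0\sum_{j\ge t}p_j^2.
$$
Hence $Q_t(A)$ differs from the preceding expression by at most $Ct\varrho^t\|\Psi_t\|$. The sequence $t\varrho^t$ is square-summable. Cauchy–Schwarz in the second component of $\Phi_t$ now proves (1).

### A.2 Family N

Write $x_t=x_t^0+\gamma\xi_t$, where $\xi_t=0.6\sum_{j\ge0}0.55^j\phi(y_{t-1-j})$. The process $x^0$ is Gaussian and independent of $y$. Its spectral density $f(\omega)/|1-0.55e^{i\omega}|^2$ is rational and positive, so Section A.1 applies.

The law $P_0$ is ergodic. Condition (R) holds because $x^0$ and $y$ are independent and $y$ has a trivial tail. Indeed, the required convergence of conditional expectations is immediate for products of a function of $x^0$ and a function of $y$, and such products span a dense set.

Given the whole source path and $\mathcal X_t$, the next target value has law $\mathcal N(\mu_t+\gamma\Delta_t,v_t^2)$, where
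$$
\Delta_t=\xi_{t+1}-\sum_{j<t}p_{t,j}\xi_{t-j}.
$$
By Section A.1, $\Delta_t-\bar\Delta_t\to0$ in $L^2$, where $\bar\Delta_t=\xi_{t+1}-\sum_jp_j\xi_{t-j}$.

Given the infinite past, $x_1$ and $y_1$ are independent Gaussians with fixed variances. Their means are $\sum_jp_jx_{-j}+\gamma\bar\Delta_0$ and $0.6y_0$. Truncating these summable series proves (W2).

Set
$$
s=\bar\Delta_0\Big(x_1-\sum_jp_jx_{-j}\Big)\Big/v^2.
$$
Taylor's formula gives
$$
\Big\|\gamma^{-1}\big[\mathcal N(\mu_t+\gamma\Delta_t,v_t^2)-Q_t\big]-\frac{\Delta_t(x-\mu_t)}{v_t^2}\,Q_t\Big\|_1\le\frac{\gamma\Delta_t^2}{v_t^2}.
$$
Obtain $s'$ by truncating the series in both factors of $s$ and then clipping each factor. The law of $y$ does not depend on $\gamma$, and $E_\gamma x_t^2$ is bounded. Cauchy–Schwarz therefore makes the resulting error arbitrarily small, uniformly for small $\gamma$ and large $t$. Averaging over unrecorded source values cannot increase the expected norm, by Jensen's inequality. This proves (W3).

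Under $P_0$, the variable $\bar\Delta_0$ is centered and independent of $x$. Thus $s=\tilde s$ and $J=E\bar\Delta_0^2/v^2$. The squared gain of the prediction-error filter is $v^2$ divided by the spectral density of $x^0$, which gives the stated formula for $J$.

Finally, conditioning on the source path bounds the relative entropy on $\mathcal F_n$ by
$$
\frac{\gamma^2}2\Big[\frac{E\xi_1^2}{\operatorname{Var}x_1^0}+\sum_{t<n}\frac{E\Delta_t^2}{v_t^2}\Big].
$$
The summands tend to $J$. This proves (W4), and Pinsker's inequality gives the convergence required in (W1).

### A.3 Family M

For small $\gamma$, the transition densities are uniformly bounded above and below. Doeblin's contraction gives unique ergodic stationary laws. Their densities are bounded below and differ from the null density by $O(\gamma)$, uniformly.

Condition (R) follows from [24]. The forecast $p(\cdot\mid x_t)$ is regular by the Lipschitz case in Section 2.1. This proves (W1). Conditions (W2) and (W3) hold exactly, with $m=1$ and $s'=s$.

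By the chain rule, the relative entropy on $\mathcal F_n$ is
$$
O(\gamma^2)+(n-1)\,\frac{\gamma^2}2\,E_0s^2\,\big(1+O(\gamma)\big).
$$
This gives (W4) when $s=\tilde s$. ∎

## References

1. A. Velichko. Beyond RMSE and Granger gain: multi-horizon forecast-error entropy for nonlinear predictive coupling. arXiv:2610.18390 (2026).
2. C. W. J. Granger. Investigating causal relations by econometric models and cross-spectral methods. *Econometrica* 37 (1969).
3. T. Schreiber. Measuring information transfer. *Phys. Rev. Lett.* 85 (2000).
4. L. Barnett, T. Bossomaier. Transfer entropy as a log-likelihood ratio. *Phys. Rev. Lett.* 109 (2012).
5. B. Chen et al. Granger causality analysis based on quantized minimum error entropy criterion. arXiv:1808.02430.
6. R. D. Shah, J. Peters. The hardness of conditional independence testing and the generalised covariance measure. *Ann. Statist.* 48 (2020).
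7. J. Shi, R. D. Shah. Conditional independence testing in time series. arXiv:2609.20772.
8. Y. Tian, A. Waterbury, M.-C. Düker. RKHS-based inference for nonlinear Granger causality via conditional centering. arXiv:2609.22007.
9. A. Jha. Distributional Granger causality: identification, sequential inference, and adaptive testing. arXiv:2606.22230.
10. I. Kontoyiannis, M. Skoularidou. Estimating the directed information and testing for causality. *IEEE Trans. Inf. Theory* 62 (2016).
11. P. Grünwald, A. Henzi, T. Lardy. Anytime valid tests of conditional independence under model-X. arXiv:2209.12637.
12. Z. He, D. J. Sutherland. Sequential kernel-based conditional independence testing via adaptive betting. arXiv:2606.18993.
13. A. Reyero-Lobo, M. Meziu, S. U. Arias, P. Grünwald. Sequential conditional independence testing with machine learning models. arXiv:2610.11388.
14. R. H. Farrell. Asymptotic behavior of expected sample size in certain one sided tests. *Ann. Math. Statist.* 35 (1964).
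15. H. Robbins, D. Siegmund. The expected sample size of some tests of power one. *Ann. Statist.* 2 (1974).
16. S. Agrawal, A. Ram, A. Ramdas. On stopping times of power-one sequential tests: tight lower and upper bounds. arXiv:2504.19952.
17. A. Bibaut, N. Kallus, M. Lindon. Near-optimal non-parametric sequential tests and confidence sequences with possibly dependent observations. arXiv:2212.14411.
18. T. Inglot, T. Ledwina. Asymptotic optimality of data-driven Neyman's tests for uniformity. *Ann. Statist.* 24 (1996).
19. J. Kivinen, A. J. Smola, R. C. Williamson. Online learning with kernels. *IEEE Trans. Signal Process.* 52 (2004).
20. V. Vovk. Non-asymptotic calibration and resolution. *Theoret. Comput. Sci.* 387 (2007).
21. N. Kallus. Generalized optimal matching methods for causal inference. *J. Mach. Learn. Res.* 21 (2020).
22. X. Nguyen, M. J. Wainwright, M. I. Jordan. Estimating divergence functionals and the likelihood ratio by convex risk minimization. *IEEE Trans. Inf. Theory* 56 (2010).
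23. A. Henzi, J. F. Ziegel. Valid sequential inference on probability forecast performance. *Biometrika* 109 (2022).
24. X. T. Tong, R. van Handel. Ergodicity and stability of the conditional distributions of nondegenerate Markov chains. *Ann. Appl. Probab.* 22 (2012).
25. A. Janssen. Global power functions of goodness of fit tests. *Ann. Statist.* 28 (2000).
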